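\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title[From Rolle's theorem to square functions]{Sorting the solutions: \\ from Rolle's theorem to square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gressman, Guo, Pierce, Roos, and Yung proved an $L^{2n}$ square function estimate for the extension operator of any non-degenerate $C^n$ curve $\ga$ in $\R^n$. We give a short, self-contained proof of their theorem. The idea is that once $s_1,\ldots,s_n$ and $t_1,\ldots,t_n$ are listed in increasing order in a short interval, Rolle's theorem provides a direction in which all the chords $\ga(t_i)-\ga(s_i)$ point forward. No cancellation can then occur in their sum.
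\end{abstract}

\maketitle

\section{Introduction}

It is classical that for $m\le n$ the Vinogradov system
\[
t_1^j+\cdots+t_m^j=s_1^j+\cdots+s_m^j \qquad (1\le j\le n)
\]
forces the $t_i$ to be a rearrangement of the $s_i$. Gressman, Guo, Pierce, Roos, and Yung \cite{GGPRY21} showed that an approximate form of this fact holds along every non-degenerate curve, and deduced a square function estimate. Most of their work goes into the approximate statement. In this note we obtain it from Rolle's theorem, and with it a short proof of their main result.

\subsection{The square function estimate}

Throughout, $n\ge2$ and $\ga:[0,1]\to\R^n$ is a $C^n$ curve that is non-degenerate, meaning that
\begin{equation}\label{eqn:nondeg}
\det(\ga'(t),\ldots,\ga^{(n)}(t))\neq0 \qquad (0\le t\le1).
\end{equation}
For $f\in L^1([0,1])$ and an interval $I\subset[0,1]$, write
\[
E_If(x)=\int_I e^{2\pi i x\cdot\ga(t)}f(t)\,dt \qquad (x\in\R^n).
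\]
Fix $A>n$. To the ball $B\subset\R^n$ with center $x_0$ and radius $r$ we attach the weight
\[
w_B(x)=(1+r^{-1}|x-x_0|)^{-A}.
\]
For $R\ge1$, let $\mathcal{P}_R$ be the dissection of $[0,1]$ into consecutive intervals of length $R^{-1}$; the last is shorter if $R$ is not an integer.

\begin{thm}\label{thm:main}
There is a constant $C=C(\ga,n,A)$ such that for all integers $1\le m\le n$, all $R\ge1$, all balls $B$ of radius at least $R^m$, and all $f\in L^1([0,1])$,
\begin{equation}\label{eqn:main}
\|E_{[0,1]}f\|_{L^{2m}(w_B)}\le C\,\Big\|\Big(\sum_{I\in\mathcal{P}_R}|E_If|^2\Big)^{1/2}\Big\|_{L^{2m}(w_B)}.
\end{equation}
\end{thm}

This contains \cite[Thm. 1.2]{GGPRY21}, where the radius is at least $R^n$. The smaller radius for $m<n$ takes no additional work.

The planar case goes back to Fefferman \cite{Fef73} and C\'ordoba \cite{Cor79}. According to Hickman and Wright \cite[\S1.2]{HW22}, the higher-dimensional estimate is implicit, without full details, in work of Prestini from 1984. Other proofs are known for special curves. Hughes \cite{Hug22} gives a short argument for the moment curve $(t,t^2,\ldots,t^n)$ using the Newton--Girard identities, and treats polynomial curves using B\'ezout's theorem. Hickman and Wright \cite{HW22} treat the moment curve through sublevel sets of polynomials, and Biggs, Brandes, and Hughes \cite{BBH22} study plane curves of finite type. For the moment curve, Guth and Maldague \cite{GM23} reach all exponents $2\le p\le n(n+1)/2+1$ by much deeper methods, with a loss of $R^\ep$. For general $C^n$ curves, the only complete earlier proof we know is that of \cite{GGPRY21}.

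\subsection{Near-solutions are close when sorted}

Our proof rests on the following inequality.

\begin{prop}\label{prop:sorted}
There are constants $\delta,c>0$, depending only on $\ga$ and $n$, with the following property. If $1\le m\le n$, and the points
\[
s_1\le\cdots\le s_m \qquad\text{and}\qquad t_1\le\cdots\le t_m
\]
all lie in an interval $J\subset[0,1]$ of length at most $\delta$, then
\begin{equation}\label{eqn:sorted}
\Big|\sum_{i=1}^m(\ga(t_i)-\ga(s_i))\Big|\ge c\sum_{i=1}^m|t_i-s_i|^m.
\end{equation}
\end{prop}

This implies the key result \cite[Prop. 1.3]{GGPRY21}, which concerns points drawn from well-separated intervals. That result is proved in \cite[\S\S4--5]{GGPRY21} by means of an iterated integral formula for determinants, two-sided Vandermonde-type bounds and their averages, Cramer's rule, and a combinatorial decomposition of a signed counting function. Here we do not invert a matrix, but exhibit one unit vector that has a positive inner product with every nonzero term of the sum in \eqref{eqn:sorted}. Lemma \ref{lem:rolle} takes the place of all the determinant estimates, and sorting takes the place of the combinatorics. We also need no separation of the intervals and no outside lemma on weights.

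The tools are old. Testing against a linear combination with prescribed sign changes is a standard device in the theory of Chebyshev systems \cite{KS66}, and the last step of Lemma \ref{lem:rolle} is the usual proof of the remainder formula for Lagrange interpolation. Injectivity of $(t_1,\ldots,t_m)\mapsto\sum_i\ga(t_i)$ on increasing tuples, under sign hypotheses, goes back to Steinig \cite{Ste71}. Our count of sign changes in \S\ref{sec:sorted} plays the role of \cite[Prop. 5.1(i)]{GGPRY21}. The deduction of the theorem in \S\ref{sec:square} is the C\'ordoba--Fefferman argument, in the bounded-overlap form used in \cite{BBH22,Hug22}. Our contribution is the direct proof of \eqref{eqn:sorted}.

\subsection*{Notation}
We write $\|F\|_{L^p(v)}=(\int_{\R^n}|F|^pv)^{1/p}$ and $\widehat{F}(\eta)=\int_{\R^n} F(x)e^{-2\pi ix\cdot\eta}\,dx$. The length of an interval $U$ is $|U|$. An empty product equals $1$.

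\section{Non-degenerate curves: prescribing the sign of a component of $\ga'$}

For the moment curve, every real polynomial of degree less than $n$ has the form $\xi\cdot\ga'(u)$, so we may place the sign changes of this function wherever we like. The same is true locally for any non-degenerate curve.

By \eqref{eqn:nondeg} and compactness, there is $\kappa>0$ such that
\begin{equation}\label{eqn:kappa}
\max_{1\le j\le n}|\xi\cdot\ga^{(j)}(u)|\ge\kappa \qquad\text{for all $u\in[0,1]$ and all unit vectors $\xi\in\R^n$.}
\end{equation}
By uniform continuity, there is $\delta>0$ such that
\begin{equation}\label{eqn:delta}
|\ga^{(j)}(u)-\ga^{(j)}(v)|<\kappa \qquad\text{whenever $|u-v|\le\delta$ and $1\le j\le n$.}
\end{equation}

\begin{lem}\label{lem:rolle}
Let $J\subset[0,1]$ be an interval of length at most $\delta$, and let $P$ be a monic polynomial of degree $k$, where $0\le k\le n-1$, with $k$ distinct roots in $J$. Then there is a unit vector $\xi\in\R^n$ such that
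\[
\frac{\xi\cdot\ga'(u)}{P(u)}\ge\frac{\kappa}{k!} \qquad\text{for all $u\in J$ with $P(u)\ne0$.}
\]
\end{lem}

\begin{proof}
Fix $a\in J$. Choose a unit vector $\xi$ orthogonal to the following $n-1$ vectors: $\ga'(z)$ for each root $z$ of $P$, and $\ga^{(j)}(a)$ for $k+2\le j\le n$. Put $g=\xi\cdot\ga$.

Since $g'$ has $k$ distinct zeros in $J$, Rolle's theorem shows that $g^{(j)}$ has a zero in $J$ for $1\le j\le k$. For $k+2\le j\le n$, it has the zero $a$. By \eqref{eqn:delta}, all of these derivatives are less than $\kappa$ in absolute value on $J$. So \eqref{eqn:kappa} forces $|g^{(k+1)}|\ge\kappa$ on $J$. Replacing $\xi$ by $-\xi$ if necessary, we have $g^{(k+1)}\ge\kappa$ on $J$.

Now take $u\in J$ with $P(u)\neq0$, and set $\lambda=g'(u)/P(u)$. The function $g'-\lambda P$ vanishes at $u$ and at the $k$ roots of $P$. By Rolle's theorem, its $k$-th derivative $g^{(k+1)}-k!\,\lambda$ vanishes somewhere in $J$. Hence $k!\,\lambda\ge\kappa$.
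\end{proof}

\section{Proof of Proposition \ref{prop:sorted} on sorted near-solutions}\label{sec:sorted}

We take $\delta$ as in \eqref{eqn:delta} and $c=\kappa/(3^nn!)$. Pairs with $s_i=t_i$ contribute to neither side of \eqref{eqn:sorted}. Delete them, and number the remaining pairs $1,\ldots,\ell$ in the same order; we may assume $1\le\ell\le m$. Let $U_i$ be the open interval with endpoints $s_i$ and $t_i$, and let $\ep_i=\pm1$ be the sign of $t_i-s_i$.

Call an index $j<\ell$ a \emph{turn} if $\ep_j\ne\ep_{j+1}$. At a turn we have
\[
s_j<t_j\le t_{j+1}<s_{j+1} \qquad\text{or}\qquad t_j<s_j\le s_{j+1}<t_{j+1}.
\]
Put $z_j=\max(s_j,t_j)$. Since both lists are sorted, $U_1,\ldots,U_j$ lie to the left of $z_j$, and $U_{j+1},\ldots,U_\ell$ lie to its right. In particular, different turns give different points $z_j$. Let
\[
P(u)=\prod_{j\text{ a turn}}(u-z_j),
\]
a polynomial of degree $k\le m-1$. On $U_i$, its negative factors are exactly those with $j\ge i$. The number of these is the number of sign changes in $\ep_i,\ldots,\ep_\ell$, so $P$ has sign $\ep_i\ep_\ell$ on $U_i$. Moreover, $P$ has no root in $U_i$, so $|P|\ge(|U_i|/3)^k$ on the middle third of $U_i$.

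Let $\xi$ be the unit vector that Lemma \ref{lem:rolle} assigns to $P$. Then for every $i$,
\[
\ep_\ell\,\xi\cdot(\ga(t_i)-\ga(s_i))
=\ep_i\ep_\ell\int_{U_i}\xi\cdot\ga'(u)\,du
\ge\frac{\kappa}{k!}\int_{U_i}|P(u)|\,du
\ge\frac{\kappa}{k!}\Big(\frac{|U_i|}{3}\Big)^{k+1}
\ge c\,|t_i-s_i|^m,
\]
where the last step uses $k+1\le m\le n$ and $|U_i|\le1$. Summing over $i$ gives \eqref{eqn:sorted}, because $\ep_\ell\,\xi$ is a unit vector. \qed

\section{Proof of Theorem \ref{thm:main}: from near-solutions to the square function}\label{sec:square}

Let $\delta,c$ be as in Proposition \ref{prop:sorted}, and let $B$ have center $x_0$ and radius $r\ge R^m$.

We first replace $w_B$ by a comparable weight with small Fourier support. Fix a nonzero smooth function $\psi$ with compact support in $\{|\eta|<c/2\}$. Then $\varphi=|\widehat{\psi}|^2$ is a non-negative Schwartz function whose Fourier transform vanishes for $|\eta|\ge c$. With $w(x)=(1+|x|)^{-A}$, define
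\[
W(x)=(w*\varphi)\big(r^{-1}(x-x_0)\big).
\]
Integrating the inequalities $w(x)w(y)\le w(x-y)\le w(x)/w(y)$ against $\varphi(y)\,dy$ shows that $W$ and $w_B$ are comparable, with constants depending only on $c,n,A$. So it suffices to prove \eqref{eqn:main} with $W$ in place of $w_B$. Note that $W$ is integrable since $A>n$, and that
\begin{equation}\label{eqn:support}
\widehat{W}(\eta)=0 \qquad\text{for } |\eta|\ge cR^{-m}.
\end{equation}

Next we pass to a short arc. Split $\mathcal{P}_R$ into at most $2\delta^{-1}+1$ families, according to which interval $[\nu\delta/2,(\nu+1)\delta/2)$, $\nu=0,1,\ldots$, contains the left endpoint. By the triangle inequality, it suffices to prove for each family $\mathcal{I}$ that
\begin{equation}\label{eqn:goal}
\int_{\R^n}\Big|\sum_{I\in\mathcal{I}}E_If\Big|^{2m}W\le 3^m\,m!\int_{\R^n}\Big(\sum_{I\in\mathcal{I}}|E_If|^2\Big)^mW.
\end{equation}
This is trivial if $\mathcal{I}$ has at most one member. Otherwise $R^{-1}<\delta/2$, and the members of $\mathcal{I}$ all lie in one interval $J\subset[0,1]$ of length at most $\delta$.

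For $\bI=(I_1,\ldots,I_m)\in\mathcal{I}^m$, put $F_{\bI}=E_{I_1}f\cdots E_{I_m}f$. Write $\bI\sim\bI'$ if there is a permutation $\sigma$ such that $I'_{\sigma(i)}$ is equal or adjacent to $I_i$ for every $i$. This relation is symmetric, and each tuple is related to at most $3^m\,m!$ tuples. By Fubini's theorem,
\[
\int_{\R^n}F_{\bI}\overline{F_{\bI'}}\,W
=\int_{I_1\times\cdots\times I_m}\int_{I'_1\times\cdots\times I'_m}
\widehat{W}\Big(\sum_{i=1}^m(\ga(s_i)-\ga(t_i))\Big)\prod_{i=1}^mf(t_i)\overline{f(s_i)}\,ds\,dt.
\]
If this is nonzero, then by \eqref{eqn:support} there are $t_i\in I_i$ and $s_i\in I_i'$ with $|\sum_i(\ga(t_i)-\ga(s_i))|<cR^{-m}$. Sorting the two lists does not change this sum, so Proposition \ref{prop:sorted} gives a permutation $\sigma$ with $|t_i-s_{\sigma(i)}|<R^{-1}$ for all $i$. Thus $\bI\sim\bI'$. Expanding the left-hand side of \eqref{eqn:goal}, we therefore find that it equals
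\[
\sum_{\bI\sim\bI'}\int_{\R^n}F_{\bI}\overline{F_{\bI'}}\,W
\le\sum_{\bI\sim\bI'}\int_{\R^n}\frac{|F_{\bI}|^2+|F_{\bI'}|^2}{2}\,W
\le3^m\,m!\int_{\R^n}\sum_{\bI\in\mathcal{I}^m}|F_{\bI}|^2\,W.
\]
Since $\sum_{\bI}|F_{\bI}|^2=(\sum_{I\in\mathcal{I}}|E_If|^2)^m$, this is \eqref{eqn:goal}, and Theorem \ref{thm:main} is proved. \qed

\end{document}
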